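# A direct proof of the Kirchberg–Rørdam corona factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchberg and Rørdam proved that a unital separable C\*-algebra whose central sequence algebra has no characters has the strong corona factorization property. We give a short proof from the definitions, by constructing an isometry under any full multiplier projection. The proof uses no Cuntz semigroup, no tensor powers, no reindexing of central sequences, and no characterization of stability or of the corona factorization property.

## 1. Introduction

Let $A$ be a unital C\*-algebra and $\omega$ a free ultrafilter on $\mathbb N$. The *central sequence algebra* of $A$ is $F(A)=A_\omega\cap A'$, where $A_\omega$ is the norm ultrapower. Write $\mathcal K$ for the compact operators on $\ell^2$.

A C\*-algebra $I$ has the *corona factorization property* (CFP) if every full projection in the multiplier algebra $\mathcal M(I\otimes\mathcal K)$ is properly infinite. A C\*-algebra has the *strong* CFP if all its closed two-sided ideals have the CFP.

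**Theorem** (Kirchberg–Rørdam [KR, Theorem 4.3]). *Let $A$ be a unital separable C\*-algebra such that $F(A)$ has no characters. Then $A$ has the strong corona factorization property.*

### Previous proofs

The proof in [KR] combines four results.

1. Kirchberg's reindexing result [K, Proposition 1.12], which maps the infinite maximal tensor power of a separable unital subalgebra $D\subseteq F(A)$ into $F(A)$.
2. The divisibility theory of Robert and Rørdam, which gives the strong CFP for $A\otimes_{\max}\bigotimes_{\max}^\infty D$ when $D$ has no characters [RR, Proposition 6.3].
3. The theorem of Kucerovsky and Ng that the CFP passes to quotients (see [KR, §4]).
4. The characterization of the strong CFP in terms of the Cuntz semigroup, due to Ortega, Perera and Rørdam [OPR, Theorem 5.13].

Christensen [C, Proposition 2.1] streamlined this argument and obtained a uniform comparison statement in the Cuntz semigroup. His version avoids (3). It still uses (1) and the divisibility theory behind (2), and it needs (4) to reach multiplier projections.

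A 2026 preprint of OpenAI [O] proves the stronger conclusion $A\cong A\otimes\mathcal Z$, where $\mathcal Z$ is the Jiang–Su algebra. This gives a considerably longer route to the Theorem. It uses (1), a construction of dimension drop algebras in tensor powers, and the $\mathcal Z$-absorption criterion. One must then show that $\mathcal Z$-stable algebras have the CFP (see [CGSTW, §4], which relies on [OPR]).

### What is new

The contribution of this note is a proof of the Theorem that uses none of (1)–(4). It needs only functional calculus, approximate units and the strict topology. There are two simplifications.

* **Only a factor of two has to be removed.** It suffices to show that $1\precsim p\oplus p$ implies $1\precsim p$ for multiplier projections $p$, because this implication can be iterated. So one finite set of square-zero elements of $F(A)$ replaces the tensor powers and their divisibility theory.
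* **The isometry is obtained by summing a series.** We first choose almost orthogonal terms and then multiply them on the right by almost central contractions. Right multiplication does not disturb the orthogonality estimates. This replaces the passage to the Cuntz semigroup and back.

Several ingredients have predecessors. Lemma 1 is the forward direction of [KR, Proposition 3.3(iii)], which is deduced there from [RR]. We prove it directly, through the known link between characters and square-zero elements (see, for example, [GT]). Lemma 2 is an elementwise form of the duality between divisibility and comparison in [RR, Lemma 6.1], which goes back to [R]. Ng and Winter [NW] combined orthogonal pieces of a full multiplier projection by means of central sequences, in the setting of finite nuclear dimension. They finish with the Hjelmborg–Rørdam stability criterion and Brown's stable isomorphism theorem, neither of which is needed here.

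Section 2 contains the whole proof. Section 3 records two by-products.

## 2. The proof

We will twice use the following observation, valid in any unital C\*-algebra:

$$
\text{if }\ \sum_{j=1}^m r_jw_j=1,\ \text{ then }\ d=\sum_{j=1}^m w_j^*w_j\ \text{ is invertible.}\tag{2.1}
$$

Indeed, regarding $r$ as a row and $w$ as a column, we have $1=w^*r^*rw\le\|r\|^2d$.

**Lemma 1.** *Let $D$ be a unital C\*-algebra without characters. There are $n\geq 1$ and $a_1,b_1,\dots,a_n,b_n\in D$ such that*

$$
b_j^*a_j=0,\qquad a_j^*a_j=b_j^*b_j,\qquad \sum_{j=1}^n a_j^*a_j=1 .
$$

*Proof.* We claim that no maximal ideal $N$ of $D$ contains all square-zero elements. Suppose that $N$ does. Since $D/N\neq\mathbb C$, there is a self-adjoint $f\in D$ whose image in $D/N$ has at least two points in its spectrum. After subtracting a real scalar, we may assume that neither the positive part $f_+$ nor the negative part $f_-$ lies in $N$. Every element of $f_+Df_-$ has square zero, so $f_+Df_-\subseteq N$. By maximality, $1\in N+\operatorname{span}(Df_+D)$. Multiplying on the right by $f_-$ gives $f_-\in N$, a contradiction.

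Hence $1=\sum_{j=1}^n r_jz_jt_j$ for some $r_j,z_j,t_j\in D$ with $z_j^2=0$. By (2.1), $d=\sum_j t_j^*z_j^*z_jt_j$ is invertible. Put

$$
a_j=z_jt_jd^{-1/2},\qquad b_j=|z_j|\,t_jd^{-1/2},
$$

where $|z|=(z^*z)^{1/2}$. The first relation holds because $\big\||z_j|z_j\big\|=\|z_j^2\|=0$. The other two are immediate. ∎

From now on $A$ is as in the Theorem, and $n,a_j,b_j$ are given by Lemma 1 for $D=F(A)$. An element $\alpha\in A$ acts on $A\otimes\mathcal K$, and on each of its closed ideals, as the multiplier $\alpha\otimes1$.

**Lemma 2.** *Let $e,x_1,y_1,\dots,x_n,y_n\in A\otimes\mathcal K$ satisfy $x_j^*x_j+y_j^*y_j=e$ for every $j$. For each $\varepsilon>0$ there are contractions $\alpha_j,\beta_j\in A$ such that the elements $v_j=x_j\alpha_j+y_j\beta_j$ satisfy*

$$
\Big\|\sum_{j=1}^n v_j^*v_j-e\Big\|<\varepsilon .
$$

*Proof.* Work in the ultrapower of $\mathcal M(A\otimes\mathcal K)$. There $F(A)$ commutes with the elementary tensors of $A\otimes\mathcal K$, and hence with all of $A\otimes\mathcal K$. Therefore

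$$
\begin{aligned}
(x_ja_j+y_jb_j)^*(x_ja_j+y_jb_j)
&=x_j^*x_j\,a_j^*a_j+y_j^*y_j\,b_j^*b_j+x_j^*y_j\,a_j^*b_j+y_j^*x_j\,b_j^*a_j\\
&=e\,a_j^*a_j .
\end{aligned}
$$

The sum over $j$ is $e$. Represent the contractions $a_j,b_j$ by sequences of contractions in $A$, and take for $\alpha_j,\beta_j$ their entries at a suitable common index. ∎

Fix a nonzero closed two-sided ideal $I\subseteq A$, and put $B=I\otimes\mathcal K$ and $M=\mathcal M(B)$. Let $S_1,S_2,\dots$ be isometries on $\ell^2$ with mutually orthogonal ranges, and put $s_r=1\otimes S_r\in M$. Since $S_r^*\to0$ strongly, $\|TS_r\|\to0$ for every compact operator $T$. Consequently

$$
\lim_{r\to\infty}\|cs_r\|=0\qquad(c\in B).\tag{2.2}
$$

**Proposition 3.** *Let $p\in M$ be a projection. If $x,y\in pM$ satisfy $x^*x+y^*y=1$, then $pM$ contains an isometry.*

*Proof.* Choose a strictly positive element $h\in B$, so that $Bh$ is dense in $B$. Choose an approximate unit $0=e_0\le e_1\le e_2\le\cdots\le1$ of $B$. Divide the positive integers into blocks $J_k=\{(k-1)n+1,\dots,kn\}$, $k\geq 1$.

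*Step 1: almost orthogonal pairs.* For $i\in J_k$ define elements of $pB$ by

$$
x_i=x\,s_{r(i)}\,(e_k-e_{k-1})^{1/2},\qquad y_i=y\,s_{r(i)}\,(e_k-e_{k-1})^{1/2}.
$$

The indices $r(1),r(2),\dots$ are chosen successively, so large that

$$
\|c^*x_i\|\le8^{-i}\ \text{ and }\ \|c^*y_i\|\le8^{-i}\quad\text{for all }c\in\{h\}\cup\{x_j,y_j:j<i\}.\tag{2.3}
$$

This is possible by (2.2), because $c^*x$ and $c^*y$ belong to $B$. For every $i\in J_k$ we have

$$
x_i^*x_i+y_i^*y_i=e_k-e_{k-1}.
$$

*Step 2: replace each pair by one element.* Apply Lemma 2 to each block $J_k$. We obtain contractions $\alpha_i,\beta_i\in A$ such that the elements $v_i=x_i\alpha_i+y_i\beta_i\in pB$ satisfy

$$
\Big\|\sum_{i\in J_k}v_i^*v_i-(e_k-e_{k-1})\Big\|\le2^{-k-2}.\tag{2.4}
$$

Since the $\alpha_i$ and $\beta_i$ are contractions, (2.3) gives

$$
\|hv_i\|\le2\cdot8^{-i},\qquad \|v_j^*v_i\|\le4\cdot8^{-i}\quad(j<i).\tag{2.5}
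$$

*Step 3: sum the series.* Put $V_k=\sum_{i\le kn}v_i$, with $V_0=0$. For $0\le l<k$, expand $(V_k-V_l)^*(V_k-V_l)$. Using (2.4) for the diagonal terms and (2.5) for the others, we get

$$
\big\|(V_k-V_l)^*(V_k-V_l)-(e_k-e_l)\big\|\ \le\ \eta_l:=2^{-l-2}+8\sum_{i>nl}(i-1)8^{-i}.\tag{2.6}
$$

Here $\eta_l\to0$ and $\eta_0=\frac14+\frac8{49}<\frac12$. Taking $l=0$ shows that $(V_k)$ is bounded.

Let $c\in B$. By (2.6),

$$
\|(V_k-V_l)c\|^2\le\|c^*(e_k-e_l)c\|+\eta_l\|c\|^2,
$$

so $(V_kc)$ converges. By (2.5), $(hV_k)$ converges. Since $Bh$ is dense and $(V_k)$ is bounded, $(cV_k)$ converges as well. Thus $V_k$ converges strictly to some $V\in M$, and $pV=V$.

The involution is strictly continuous, and so is multiplication on bounded sets. Hence $V_k^*V_k-e_k\to V^*V-1$ strictly, and (2.6) with $l=0$ gives $\|V^*V-1\|\le\frac12$. So $V(V^*V)^{-1/2}$ is an isometry in $pM$. ∎

**Proof of the Theorem.** We prove the following statement by induction on $k\ge0$.

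> If $p\in M$ is a projection and $w_1,\dots,w_{2^k}\in pM$ satisfy $\sum_iw_i^*w_i=1$, then $pM$ contains an isometry.

For $k=0$ there is nothing to prove. For $k\ge1$, consider the projection $q=s_1ps_1^*+s_2ps_2^*$. The $2^{k-1}$ elements $u_i=s_1w_{2i-1}+s_2w_{2i}$ lie in $qM$ and satisfy $\sum_iu_i^*u_i=1$. By induction, $qM$ contains an isometry $W$. Then $x=ps_1^*W$ and $y=ps_2^*W$ satisfy

$$
x^*x+y^*y=W^*qW=1,
$$

and Proposition 3 completes the induction step.

Now let $p\in M$ be a full projection. Since $M$ is unital, $1=\sum_{i=1}^m r_ipt_i$ for some $r_i,t_i\in M$. Adding zero terms, we may assume that $m$ is a power of two. By (2.1), $d=\sum_it_i^*pt_i$ is invertible. The statement above, applied to $w_i=pt_id^{-1/2}$, gives an isometry $U\in pM$.

The elements $T_i=Us_ip$, for $i=1,2$, lie in $pMp$ and satisfy $T_i^*T_j=\delta_{ij}p$. Thus $p$ is properly infinite. Since $I$ and $p$ were arbitrary, $A$ has the strong corona factorization property. ∎

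## 3. Two by-products

### The Cuntz semigroup form

Some applications in [KR] and [C] use the Theorem in its Cuntz semigroup form. That form also follows directly from Lemma 2, so those applications do not need [OPR] either. We obtain Christensen's uniform version [C, Proposition 2.1], with an explicit bound.

**Corollary 4.** *Let $A$ and $n$ be as in Section 2, and let $k\ge1$. If $\xi,\zeta_1,\dots,\zeta_{n^k}\in\operatorname{Cu}(A)$ satisfy $\xi\le2^k\zeta_j$ for all $j$, then $\xi\le\zeta_1+\dots+\zeta_{n^k}$.*

*Proof.* First let $k=1$. Write $\xi=\langle a\rangle$ and $\zeta_j=\langle c_j\rangle$ with $a,c_j\in(A\otimes\mathcal K)_+$, and let $\delta>0$. By the standard description of Cuntz comparison, $a\precsim c_j\oplus c_j$ gives $r_j,t_j\in A\otimes\mathcal K$ with

$$
(a-\delta)_+=r_j^*c_jr_j+t_j^*c_jt_j .
$$

Apply Lemma 2 to $x_j=c_j^{1/2}r_j$ and $y_j=c_j^{1/2}t_j$. It shows that $(a-\delta)_+$ is a norm limit of elements $\sum_jw_j^*c_jw_j$, where $w_j=r_j\alpha_j+t_j\beta_j$. Since $\delta$ is arbitrary, $a\precsim c_1\oplus\dots\oplus c_n$.

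For $k>1$, divide the indices into $n^{k-1}$ blocks $J$ of size $n$. The case $k=1$ gives $\xi\le2^{k-1}\sum_{j\in J}\zeta_j$ for each block. Now apply the induction hypothesis to the block sums. ∎

### Separability and the unit

Separability was used only to choose $h$ and $(e_k)$. So for any unital $A$ such that $F(A)$ has no characters, every $\sigma$-unital closed ideal of $A$ has the CFP.

The same conclusion holds for $\sigma$-unital $A$, with Kirchberg's unital algebra $F(A)=(A_\omega\cap A')/\operatorname{Ann}(A)$ from [K], where $\operatorname{Ann}(A)$ is the two-sided annihilator of $A$ in $A_\omega$. Lift $a_j,b_j$ to contractions in $A_\omega\cap A'$. The relations of Lemma 1 then hold after multiplication by any element of $A\otimes\mathcal K$, which is all that the proof of Lemma 2 uses. The rest of Section 2 is unchanged.
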